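\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Piantanida--Shamai Bound for\\
Compound Channels with States Known at the Transmitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the Piantanida--Shamai lower bound on the capacity of a compound channel whose states are known non-causally to the transmitter. The proof covers any finite number of components, with deterministic codes and the maximal error criterion. Each message is assigned a Cartesian product of independent random sets of sequences. The encoder is analyzed by one exact identity and Jensen's inequality, and the decoder by a union bound. No superposition codebook, covering or packing lemma, or Fourier--Motzkin elimination is needed. The capacity for degraded components and that of a binary example are recovered as applications.
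\end{abstract}

\section{Introduction}

A transmitter that learns the state sequence of a channel in advance can adapt its input to it. Gel'fand and Pinsker \cite{GP} found the resulting capacity for a discrete memoryless channel (DMC). Costa \cite{Costa} showed that, on the Gaussian channel, additive interference known in this way costs no rate.

We consider the compound version of the problem, where one code must work for each of $K$ channel laws. Mitran, Devroye and Tarokh \cite{MDT} gave a lower bound with a single auxiliary random variable (RV). Piantanida and Shamai \cite{PS} improved it by adding one auxiliary RV per component. Nair, El Gamal and Chia \cite{NEC} independently obtained the bound for $K=2$, noted that it extends to every $K$, and proved that the improvement can be strict. Both papers superimpose Marton codebooks \cite{Marton} on a Gel'fand--Pinsker codebook and decode indirectly \cite{NE}. The analysis takes a covering step for the first layer, a conditional multivariate covering lemma for the second, a packing step and a Fourier--Motzkin elimination. Most of the work is in the multivariate lemma; see \cite[App.~A]{NEC} for $K=2$ and \cite{NEL,LYV} for general versions.

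Later work has produced general substitutes for covering lemmas, including random binning \cite{OSRB,YAG2}, constrained random number generators \cite{MM}, likelihood coders \cite{YAG1} and Poisson matching \cite{LA}. We borrow two ideas from this work. Our encoder samples from the target law conditioned on one constraint per auxiliary sequence, as in Yassaee, Aref and Gohari \cite{OSRB} and Muramatsu and Miyake \cite{MM}. Its random normalizing constant is handled by Jensen's inequality, a device of Yassaee, Aref and Gohari \cite{YAG1}. The closest calculation we know is their analysis of a Slepian--Wolf decoder \cite[Thm.~2]{YAG2}.

Our contribution is a code ensemble for which these ideas give the whole theorem in about a page. Every message receives $K+1$ independent random sets, one per auxiliary RV, and no set is superimposed on another. The sets are specified by their \emph{odds} of membership. This makes the main computation exact and leaves the parameters free of sign constraints, so that they can be read off the rate formula. Section~\ref{sec-results} states the results and Section~\ref{sec-proof} contains the proof. Section~\ref{sec-example} gives an example, and Section~\ref{sec-discussion} compares the proof with the earlier methods.

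\section{Problem Statement and Main Results}\label{sec-results}

We first fix the model, which is that of \cite{PS}, and then state the bounds to be proved.

\subsection{Definitions and Problem Statement}

Let $\ms X$, $\ms S$ and $\ms Y$ be finite or countable input, state and output alphabets, and let $\Theta=\{1,\dots,K\}$. A compound DMC with states consists of a probability distribution (PD) $P_S$ and conditional PDs $\{W_\theta(y|x,s)\}_{\theta\in\Theta}$. The state sequence $\mb s$ is i.i.d.\ with PD $P_S$, and the output has PD
\[
W^n_\theta(\mb y|\mb x,\mb s)=\prod_{i=1}^n W_\theta(y_i|x_i,s_i).
\]
Only the encoder sees $\mb s$, and neither terminal sees $\theta$. Logarithms are to base $2$.

\begin{definition}[Code]
A code of length $n$ with message set $\mc M$ is a pair of deterministic maps $\varphi:\mc M\times\ms S^n\to\ms X^n$ and $\psi:\ms Y^n\to\mc M$. Its rate is $n^{-1}\log|\mc M|$. Its maximal error is $\max_{m,\theta}e(m,\theta)$, where
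\[
e(m,\theta)=\sum_{\mb s}P^n_S(\mb s)\sum_{\mb y:\,\psi(\mb y)\ne m}
W^n_\theta\big(\mb y\,|\,\varphi(m,\mb s),\mb s\big).
\]
\end{definition}

\begin{definition}[Achievable rate and capacity]
A number $R\ge0$ is achievable if there are codes, one for each length $n$, with rate at least $R-o(1)$ and maximal error $o(1)$. The capacity $C_\Theta$ is the supremum of the achievable rates.
\end{definition}

\subsection{Lower Bounds on the Capacity}

The auxiliary RVs $U,V_1,\dots,V_K$ take values in arbitrary finite sets. Given $(S,X,U,V_1,\dots,V_K)$, the RV $Y_k$ has PD $W_k(\cdot|X,S)$. We write $V_{\mc A}=(V_k)_{k\in\mc A}$. The first bound uses $U$ alone.

\begin{theorem}[\cite{MDT}]\label{thm-one}
For every $K$,
\begin{equation}\label{eq-one}
C_\Theta\ge\sup_{P_{XU|S}}\ \min_{\theta\in\Theta}\big\{I(U;Y_\theta)-I(U;S)\big\}.
\end{equation}
\end{theorem}

The next two theorems are the main result of \cite{PS}, for two components and in general.

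\begin{theorem}[\cite{PS,NEC}]\label{thm-two}
Let $K=2$ and put $R_k=I(U,V_k;Y_k)-I(U,V_k;S)$. Then
\begin{equation}\label{eq-two}
C_\Theta\ge\sup_{P_{XUV_1V_2|S}}\min\Big\{R_1,\ R_2,\
\tfrac12\big[R_1+R_2-I(V_1;V_2|U,S)\big]\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}[\cite{PS}]\label{thm-main}
For every $K$,
\begin{equation}\label{eq-main}
C_\Theta\ge\sup\ \min_{\emptyset\ne\mc A\subseteq\Theta}\frac1{|\mc A|}
\Big[H(V_{\mc A}|U,S)+\sum_{k\in\mc A}\big(I(U,V_k;Y_k)-I(U;S)-H(V_k|U)\big)\Big],
\end{equation}
with the supremum over all conditional PDs $P_{XUV_1\dots V_K|S}$.
\end{theorem}

\begin{remark}
It suffices to prove Theorem~\ref{thm-main}. Constant $V_1,\dots,V_K$ turn \eqref{eq-main} into \eqref{eq-one}. For $K=2$, the bracket in \eqref{eq-main} equals $R_k$ when $\mc A=\{k\}$ and $R_1+R_2-I(V_1;V_2|U,S)$ when $\mc A=\{1,2\}$, which gives \eqref{eq-two}.
\end{remark}

\subsection{Capacity for Degraded Components}

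Write $W'\preceq W$ if $W'(y'|x,s)=\sum_yW(y|x,s)\tilde W(y'|y)$ for some channel $\tilde W$. The tightness result of \cite{PS} also has a short proof.

\begin{theorem}[\cite{PS}]\label{thm-degraded}
If the alphabets are finite and $W_K\preceq\dots\preceq W_1$, then
\begin{equation}\label{eq-degraded}
C_\Theta=\sup\ \min_{\theta\in\Theta}\big\{I(V_\theta;Y_\theta)-I(V_\theta;S)\big\},
\end{equation}
with the supremum over PDs of the form $P_{X|SV_1}P_{V_1|SV_2}\cdots P_{V_{K-1}|SV_K}P_{V_K|S}$.
\end{theorem}

\begin{IEEEproof}
By \cite{GP}, the capacity of $W_K$ alone is $G=\sup_{P_{XU|S}}\{I(U;Y_K)-I(U;S)\}$. Hence $C_\Theta\le G$. Data processing gives $I(U;Y_\theta)\ge I(U;Y_K)$ for every $\theta$, so \eqref{eq-one} yields $C_\Theta\ge G$. The right side of \eqref{eq-degraded} is at most $G$, by the term $\theta=K$, and at least $G$, by the choice $V_1=\dots=V_K=U$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

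\emph{Notation:} Fix $P_{XUV_1\dots V_K|S}$. Put $V_0=U$, and let $\ms V_k$ be the alphabet of $V_k$. The sequences $\mb S$, $\mb X$, $\mb V=(\mb V_0,\dots,\mb V_K)$ and $\mb Y_k$ consist of $n$ i.i.d.\ copies of the single-letter RVs. The letter $P$ denotes their PDs, as in $P(\mb v_{\mc A}|\mb s)$, which equals $1$ for $\mc A=\emptyset$. States of probability zero are discarded.

\emph{Parameters:} Let $R^*$ be the minimum in \eqref{eq-main}; we may assume $R^*>0$. Take any $R,\delta>0$ with $R+3\delta<R^*$, and define the real numbers
\begin{equation}\label{eq-r}
r_0=H(U|S)-\delta,\qquad
r_k=R+3\delta+H(U,V_k|Y_k)-H(U|S)\quad(k\in\Theta).
\end{equation}
They may be negative. Write $r_{\mc A}=\sum_{k\in\mc A}r_k$. The $k$th summand in \eqref{eq-main} equals $H(U|S)-H(U,V_k|Y_k)$. Thus $R+3\delta<R^*$ says exactly that $r_{\mc A}<H(V_{\mc A}|U,S)$ for every nonempty $\mc A\subseteq\Theta$. It follows that
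\begin{equation}\label{eq-slack}
r_{\mc A}<H(V_{\mc A}|S)\qquad\text{for every nonempty }\mc A\subseteq\{0,\dots,K\}.
\end{equation}
Indeed, if $0\notin\mc A$, use that conditioning reduces entropy. If $0\in\mc A$, use $r_0<H(U|S)$ and the chain rule.

\emph{Code Generation:} There are $M=\lceil2^{nR}\rceil$ messages. For every message $m$ and every $k\in\{0,\dots,K\}$, form a set $\mc C_k(m)$ by including each sequence of $\ms V_k^n$ with probability
\[
p_k=\frac1{1+2^{nr_k}},
\]
all choices being independent. The \emph{box} of $m$ is $\mc B(m)=\mc C_0(m)\times\dots\times\mc C_K(m)$.

\emph{Encoding:} Let $Z(m,\mb s)=\sum_{\mb v\in\mc B(m)}P(\mb v|\mb s)$. Independently for each $(m,\mb s)$, select a pair $(\mb v,\mb x)$ with probability
\begin{equation}\label{eq-enc}
\frac{P(\mb v,\mb x|\mb s)\,\ind\{\mb v\in\mc B(m)\}}{Z(m,\mb s)},
\end{equation}
and set $\varphi(m,\mb s)=\mb x$. If $Z(m,\mb s)=0$, no pair is selected and $\varphi(m,\mb s)$ is a fixed sequence. These selections are part of the random code, so every realization of $\varphi$ is a deterministic map.

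\emph{Decoding:} For $k\in\Theta$, define the list
\[
\mc L_k(\mb y)=\Big\{(\mb v_0,\mb v_k):\
P(\mb v_0,\mb v_k\,|\,\mb Y_k=\mb y)\ge2^{-n[H(U,V_k|Y_k)+\delta]}\Big\},
\]
taken to be empty if $P(\mb Y_k=\mb y)=0$. It has at most $2^{n[H(U,V_k|Y_k)+\delta]}$ elements. Call $m$ a \emph{candidate} if $\mc C_0(m)\times\mc C_k(m)$ meets $\mc L_k(\mb y)$ for some $k\in\Theta$. The decoder outputs the least candidate, or a fixed message if there is none. This rule does not depend on $\theta$.

\emph{Error Analysis:} Suppose that $m$ is sent over $W_\theta$, and average over the random code. We show that, with probability tending to one, $m$ is the only candidate.

\emph{(i) No other message is a candidate.} For $m'\ne m$, the box $\mc B(m')$ is independent of the received sequence $\mb y$. By $p_k\le2^{-nr_k}$ and \eqref{eq-r}, the probability given $\mb y$ that $m'$ is a candidate is at most
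\[
\sum_{k\in\Theta}p_0\,p_k\,|\mc L_k(\mb y)|\le K2^{-n(R+\delta)}.
\]
Since $M-1\le2^{nR}$, a false candidate exists with probability at most $K2^{-n\delta}$.

\emph{(ii) The message $m$ is a candidate.} Fix $(\mb s,\mb v)$ with $P(\mb s,\mb v)>0$. Abbreviate $\mc B=\mc B(m)$ and $Z=Z(m,\mb s)$, and let $p=p_0\cdots p_K=\Pr\{\mb v\in\mc B\}$. Given $\mb v\in\mc B$, the sets $\mc C_k(m)$ are still independent. A sequence $\mb v'_k$ then lies in $\mc C_k(m)$ with probability $p_k$ if $\mb v'_k\ne\mb v_k$, and with probability $1=p_k(1+2^{nr_k})$ if $\mb v'_k=\mb v_k$. Therefore
\[
\Pr\{\mb v'\in\mc B\,|\,\mb v\in\mc B\}
=p\prod_{k=0}^K\big(1+2^{nr_k}\ind\{\mb v'_k=\mb v_k\}\big)
=p\sum_{\mc A\subseteq\{0,\dots,K\}}2^{nr_{\mc A}}\,
\ind\{\mb v'_{\mc A}=\mb v_{\mc A}\}.
\]
Multiplying by $P(\mb v'|\mb s)$ and summing over $\mb v'$ gives
\begin{equation}\label{eq-identity}
\E[Z\,|\,\mb v\in\mc B]=p\,D(\mb s,\mb v),\qquad\text{where}\quad
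D(\mb s,\mb v)=1+\sum_{\emptyset\ne\mc A\subseteq\{0,\dots,K\}}
2^{nr_{\mc A}}P(\mb v_{\mc A}|\mb s).
\end{equation}
Note that $Z>0$ whenever $\mb v\in\mc B$. By \eqref{eq-enc}, Jensen's inequality for $z\mapsto1/z$, and \eqref{eq-identity}, the encoder selects $(\mb v,\mb x)$ in state $\mb s$ with probability
\begin{equation}\label{eq-jensen}
P(\mb v,\mb x|\mb s)\;p\;\E\big[Z^{-1}\,\big|\,\mb v\in\mc B\big]
\ \ge\ \frac{P(\mb v,\mb x|\mb s)}{D(\mb s,\mb v)}.
\end{equation}
The selected $\mb v$ lies in $\mc B$, so $m$ is a candidate whenever $(\mb v_0,\mb v_\theta)\in\mc L_\theta(\mb y)$. Multiply \eqref{eq-jensen} by $P(\mb s)W_\theta^n(\mb y|\mb x,\mb s)$ and sum over this event to get
\begin{equation}\label{eq-success}
\Pr\{m\text{ is a candidate}\}\ \ge\
\E\left[\frac{\ind\{(\mb V_0,\mb V_\theta)\in\mc L_\theta(\mb Y_\theta)\}}
{D(\mb S,\mb V)}\right].
\end{equation}
The right side involves only the i.i.d.\ sequences. By the weak law of large numbers,
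\[
-\tfrac1n\log P(\mb V_0,\mb V_\theta|\mb Y_\theta)\to H(U,V_\theta|Y_\theta),
\qquad
-\tfrac1n\log P(\mb V_{\mc A}|\mb S)\to H(V_{\mc A}|S)
\]
in probability. By the first limit, the numerator in \eqref{eq-success} tends to $1$ in probability. By the second limit and \eqref{eq-slack}, so does $D(\mb S,\mb V)$. The ratio lies in $[0,1]$, so its expectation tends to $1$.

\emph{Choice of a Code:} By (i) and (ii), there are $\epsilon_n\to0$ with $\E\,e(m,\theta)\le\epsilon_n$ for all $m$ and $\theta$. Hence some realization of the code satisfies $M^{-1}\sum_m\sum_\theta e(m,\theta)\le K\epsilon_n$. At least half of its messages have $\sum_\theta e(m,\theta)\le2K\epsilon_n$. Keep these, and redirect any other decoder output to one of them. The resulting code has rate at least $R-1/n$ and maximal error at most $2K\epsilon_n$. Since $R$ can be taken arbitrarily close to $R^*$, we obtain $C_\Theta\ge R^*$. \hfill$\blacksquare$

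\section{Application Example: A Binary Compound Channel}\label{sec-example}

Let $S$ be uniform on $\Theta$ and let $X$ be binary. Put $Y_k=X$ if $S=k$ and $Y_k=0$ otherwise. Choose $X$ uniform and independent of $S$, $U$ constant, and $V_k=Y_k$. Every summand in \eqref{eq-main} vanishes and $H(V_{\mc A}|U,S)=|\mc A|/K$, so $C_\Theta\ge1/K$. Conversely, under any code the output sequence has entropy at most $n/K$ given the states. Fano's inequality then shows that $C_\Theta=1/K$. For $K=2$ this is, up to relabeling, the example of Nair, El Gamal and Chia \cite[Sec.~III]{NEC}, who showed that \eqref{eq-one} gives only about $0.41$.

The code is easy to describe here. The alphabet $\ms V_0^n$ has one element and $r_0=-\delta$, so $\mc C_0(m)$ contains that element with probability tending to one. The encoder chooses an input whose output under $W_k$ lies in $\mc C_k(m)$ for all $k$ at once. The decoder looks for a message with $\mb y\in\mc C_k(m)$ for some $k$. Because negative exponents are allowed, this degenerate choice of $U$ needs no separate argument.

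\section{Summary and Discussion}\label{sec-discussion}

We have proved the lower bound of \cite{PS} for every finite number of components, using only the union bound, Jensen's inequality, the weak law of large numbers and expurgation. The feedback theorem and the Gaussian bounds of \cite{PS} are separate results and are not treated here.

Compared with \cite{PS,NEC}, the two layers of the codebook become one, since $U$ is generated and selected in the same way as every $V_k$. Both covering steps, with their typical-set and variance estimates, are replaced by \eqref{eq-identity} and \eqref{eq-jensen}. Packing becomes a bound on the size of a list, and the elimination of auxiliary rates becomes the substitution \eqref{eq-r}. Decoding remains indirect in the sense of \cite{NE}.

The proof also omits several steps of the later general methods. Condition \eqref{eq-slack} has the form of the familiar condition for random bin indices to be nearly independent of $\mb S$ \cite{OSRB,MM}. In the binning approach it enters through a total variation theorem, proved in \cite[Thm.~1]{YAG2} by truncation and a variance bound. That theorem is then combined with Slepian--Wolf decoding and the removal of shared randomness. Moreover, a common message carried by a bin index of $\mb V_0$ has rate at most $H(U|S)$, which is zero in Section~\ref{sec-example}, so a further device would be needed. Independent boxes may overlap and have no such limit. Finally, the Jensen argument of \cite{YAG1} is carried out on indexed codebooks. Applied to the codebook of \cite{PS}, it would retain the superposed layers, their indices and a separate count for each layer. For boxes, the corresponding count is the expansion of a single product.

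\end{document}
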